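\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mydet}{\mathrm{det}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\Tr}{Tr}
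\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Zeta values and bad reduction]{Special values of the Zeta function of an arithmetic scheme with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the special value conjecture of Flach and Morin for a proper regular arithmetic scheme is equivalent to the Tamagawa number conjecture for its projective generic fibre, under the assumptions needed to state the two conjectures. The dimension, the integer argument and the singular fibres are arbitrary, and $p$-adic coefficients are taken to be syntomic. Flach and Siebel treated arithmetic surfaces at $s=1$, subject to an identity of intersection pairings which we also prove. We deduce the conjecture, at every integer and every prime, for all regular models of a class of surfaces including the Fermat cubic.
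\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be a connected regular scheme of dimension $d$, proper and flat over $\Spec(\bz)$, whose generic fibre $X$ is projective. Let $n\in\bz$ and put $m=d-n$. Flach and Morin \cite{FM}[Conj. 5.11, 5.12] predict the order of $\zeta(\X,s)$ at $s=n$, and they predict the leading coefficient by an identity of lattices
\begin{equation}\lambda_\infty\bigl(\zeta^*(\X,n)^{-1}\cdot C(\X,n)\cdot\bz\bigr)=\Delta(\X/\bz,n).\label{fm}\end{equation}
The right hand side is built from the Weil-\'etale and derived de Rham cohomology of $\X$, and the rational number $C(\X,n)$ is defined by $p$-adic Hodge theory. The Tamagawa number conjecture \cite{BK}, \cite{FPR} makes a prediction for
\[L(h(X),s)=\prod_iL(h^i(X),s)^{(-1)^i}\]
in terms of $X$. At a singular fibre the Euler factors of the two functions differ in general, and even their orders at $s=n$ may differ. The question is whether the two predictions nevertheless agree.

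They do if $\X$ is smooth over a number ring \cite{FM}[Thm. 5.27]. For singular fibres the case $n=0$ is studied in \cite{FM12} and \cite{Morin}. Sato \cite{Sato} treats surfaces and $n\geq2$, obtaining the $p$-part for unramified primes $p\geq n+2$ of good reduction. Scholbach \cite{ScholbachL} makes a comparison up to rational factors, assuming a motivic $t$-structure. In the range $0<n<d$, cycles in the singular fibres contribute to the regulator. Here the closest earlier result is that of Flach and Siebel \cite{FS}: for $(d,n)=(2,1)$ the conjecture is equivalent to that of Birch and Swinnerton-Dyer, provided the intersection pairing of \cite{FM} is the Arakelov pairing. We prove this proviso in all dimensions (Prop. \ref{arakelov}) and then answer the question for all $(d,n)$.

To state the result, put $M^j(r)=H^j(\X,\bq(r))$, so that $M^{2r}(r)=CH^r(\X)$. All Chow groups have rational coefficients. Let $\X_\ell$ be the fibre at a prime $\ell$ and $\V^r_\ell\subseteq CH^r(\X)$ the span of the cycles contained in it. For a prime $p$ put $V^i=H^i(X_{\bar\bq},\bq_p(n))$ and
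\[A_\ell=\begin{cases}R\Gamma(\X_{\bar\bF_\ell},\bq_p(n))&\ell\neq p\\ R\Gamma_{rig}(\X_p/\bq_p)&\ell=p,\end{cases}\qquad
D^i_\ell=\begin{cases}(V^i)^{I_\ell}&\ell\neq p\\ D_{cris}(V^i)&\ell=p.\end{cases}\]
These carry a geometric Frobenius $\phi$, which on $A_p$ is $p^{-n}\varphi$. There are equivariant specialization maps $\spe^i_\ell:H^i(A_\ell)\to D^i_\ell$ (see Prop. \ref{local} for $\ell=p$). A superscript $u$ denotes the generalized eigenspace of $\phi$ for the eigenvalue $1$. Consider three conditions on the fibres.
\begin{itemize}
\item[(F1)] $M^j(r)\to H^j(X,\bq(r))$ is injective for $r\in\{n,m\}$ and $j<2r$.
\item[(F2)] Intersection numbers give perfect pairings $\V^n_\ell\times\V^m_\ell\to\bq$ between spaces of finite dimension $r_\ell$, and $r_\ell=0$ for almost all $\ell$.
\item[(F3)$_p$] For all $\ell$ the map $(\spe^i_\ell)^u$ is bijective if $i\neq2n$, and is surjective with kernel of dimension $r_\ell$ if $i=2n$.
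\end{itemize}

Each of the two conjectures can only be stated once certain regulator maps are known to be bijective. We recall these assumptions in section \ref{sec:conj}. They are called $\mathbf B(\X,n)$ and $\mathbf L_p(\X,n)$ for the $p$-part of (\ref{fm}), and $\mathbf T(\X,n)$ for the Tamagawa number conjecture.

\begin{theorem}\label{main} Assume $\mathbf T(\X,n)$ and let $p$ be any prime.

a) $\mathbf B(\X,n)$ and $\mathbf L_p(\X,n)$ hold if and only if {\rm(F1), (F2)} and {\rm(F3)$_p$} hold.

b) If they hold, the conjectures on the orders of $\zeta(\X,s)$ and of $L(h(X),s)$ at $s=n$ are equivalent, and the $p$-part of (\ref{fm}) is equivalent to the $p$-part of the Tamagawa number conjecture for $h(X)(n)$.
\end{theorem}

We do not assume semistable reduction, the monodromy weight conjecture, or Tate's conjecture and semisimplicity of Frobenius for the fibres. Part a) shows that what is needed of these conjectures follows from the global assumptions.

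Two points of formulation should be made clear. First, for the $p$-adic completion of Bloch's cycle complex along a singular fibre, both the product and the relation to de Rham cohomology are assumptions in \cite{FM}. We use the syntomic complexes of \cite{BL} in its place, for which both can be constructed. The two choices agree if $\X$ is smooth over a number ring \cite{BM}, and for all arithmetic surfaces (Lemma \ref{bloch}). Second, $C(\X,n)$ is the $p$-adically defined factor of \cite{FM} and \cite{FS}. Its expression by factorials, adopted in \cite{FM21} and treated for smooth $\X$ in \cite{FKM}, is a separate local question which we do not address.

In low dimension the assumptions can be reduced or removed.

\begin{theorem}\label{surfaces} Let $d=2$ and $n\in\bz$. Assume the conjectures $\mathbf L(\overline{\X}_{et},n)$, $\mathbf L(\overline{\X}_{et},m)$ and $\mathbf B(\X,n)$ of \cite{FM}, and that $\zeta(\X,s)$ continues meromorphically to $s=n$. Then \cite{FM}[Conj. 5.11, 5.12] are equivalent to the vanishing order and Tamagawa number conjectures for $h(X)(n)$. For $n=1$ they are equivalent to the conjecture of Birch and Swinnerton-Dyer, with no hypothesis on the intersection pairing.
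\end{theorem}

\begin{theorem}\label{threefolds} Let $d\leq3$. Suppose the Chow motive of $X$ is a sum of Tate twists of Artin motives split by an abelian extension of $\bq$. Then for all $n$ and $p$ the assumptions $\mathbf B(\X,n)$ and $\mathbf L_p(\X,n)$ hold, $\zeta(\X,s)$ has the predicted order at $s=n$, and the $p$-part of (\ref{fm}) is true.
\end{theorem}

This applies to every regular proper model of a geometrically rational or Enriques surface over $\bq$ with abelian Galois action on its N\'eron-Severi group. Such models exist by \cite{CP}.

The paper is organized as follows. Section \ref{sec:correction} relates the cohomology of $\X_{\bz_\ell}$ to the local conditions of Bloch and Kato and defines the correction factor without resolution of singularities. Section \ref{sec:pairing} computes the real and $p$-adic duality pairings on cycles. Section \ref{sec:conj} states the two conjectures. Section \ref{sec:hi} contains the main argument, which extracts the contribution of the singular fibres from a spectral sequence. We prove Theorem \ref{main} in section \ref{sec:comparison} and the other two theorems in section \ref{sec:low}. Identities between determinants are meant up to sign, and diagrams of complexes are taken in derived $\infty$-categories.

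\section{The correction factor}\label{sec:correction}

Fix a prime $p$. The syntomic complexes $\bz_p(r)$ of \cite{BL}[Sec. 8.4] form a graded algebra of complexes of \'etale sheaves extending the Tate twists over $\bz[1/p]$. Their Chern classes \cite{BL}[Sec. 9] give regulator maps $\rho$ on the rational motivic cohomology of regular schemes, compatible with supports, pullback and products (see \cite{Gillet}, or \cite{Bouis}).

Let $S\ni p$ be a finite set of primes such that $\U=\X[1/S]$ is smooth over $\bz[1/S]$, and put $U_\ell=R\Gamma(\X_{\bz_\ell},\bq_p(n))$. By proper base change $U_\ell$ is also the cohomology of the $\ell$-adic completion of $\X$, and there is a cartesian square
\begin{equation}\begin{CD}R\Gamma(\X,\bq_p(n))@>>>R\Gamma(\U,\bq_p(n))\\ @VVV @VVV\\ \bigoplus_{\ell\in S}U_\ell@>>>\bigoplus_{\ell\in S}R\Gamma(X_{\bq_\ell},\bq_p(n)).\end{CD}\label{glue}\end{equation}
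We write $R\Gamma_!(\U,\bq_p(n))$ for the fibre of the vertical maps.

For a complex $A$ with an endomorphism $\phi$ put $A^{h\phi}=\fib(1-\phi)$. If $A$ is perfect, the identity of $A$ gives a trivialization
\[\iota:\det A^{h\phi}=\det A\otimes\mydet^{-1}A\cong\bq_p.\]
Put $\ft=R\Gamma(X,\Omega^{<n})$, $\ft_p=\ft\otimes\bq_p$ and $\ft^i_p=H^i(\ft_p)=D_{dR}(V^i)/F^0$. Recall that $R\Gamma_f(\bq_\ell,V^i)$ is $(D^i_\ell)^{h\phi}$ for $\ell\neq p$ and is $[D^i_p\to D^i_p\oplus\ft^i_p]$ for $\ell=p$.

\begin{prop}\label{local} a) One has $U_\ell\cong A_\ell^{h\phi}$ for $\ell\neq p$, and
\[U_p\cong\fib\bigl(A_p\xrightarrow{(1-\phi,\,\kappa)}A_p\oplus\ft_p\bigr)\]
for a natural map $\kappa$. Up to a nonzero constant, the projection $U_p\to A_p^{h\phi}$ is restriction to $\X_p$ followed by the canonical isomorphism $R\Gamma(\X_p,\bq_p(n))\cong A_p^{h\phi}$.

b) Filter $U_\ell$ by applying $\tau^{\leq i}$ to $A_\ell$ and $\ft_p$, and call the graded pieces $U^i_\ell[-i]$. Give $R\Gamma(X_{\bq_\ell},\bq_p(n))$ its Hochschild-Serre filtration. Then the restriction map lifts to a map of filtered complexes whose graded pieces factor as
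\[U^i_\ell\to R\Gamma_f(\bq_\ell,V^i)\to R\Gamma(\bq_\ell,V^i).\]
The first arrow is given by a $\phi$-equivariant map $\spe^i_\ell:H^i(A_\ell)\to D^i_\ell$ and, for $\ell=p$, by the identity of $\ft^i_p$.
\end{prop}

\begin{proof} For $\ell\neq p$ use proper base change and the Leray filtration for $\X_{\bz_\ell}\to\Spec(\bz_\ell)$.

Let $\ell=p$. Write $\dR$ for $p$-completed derived de Rham cohomology over $\bz_p$, with $\phi=p^{-n}\varphi$. By \cite{AMMN}[Thm. F, Thm. 6.17, Prop. 6.18 and its proof], for $n\geq0$ and $p$-torsion free quasisyntomic rings $R$ there is a natural isomorphism with bounded denominators
\[\gamma:\bq_p(n)(R)\cong\fib\bigl(\dR_R[1/p]\xrightarrow{(1-\phi,\,\mathrm{pr})}(\dR_R\oplus\dR_R/F^n)[1/p]\bigr).\]
Its component in $\dR_R[1/p]^{h\phi}\cong\bq_p(n)(R/p)$ is a nonzero constant multiple of restriction. For $n<0$ both sides vanish. As $\X$ is a local complete intersection, $A'=R\Gamma(\X_p,\dR_\X)[1/p]$ is the rational crystalline cohomology of $\X_p$ \cite{Bhatt}. So a) follows if the natural map $A_p\to A'$ induces $A_p^{h\phi}\cong(A')^{h\phi}$.

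This is Dwork's trick. Using \v Cech complexes we may work with an embedding of $\X_p$, with ideal $I\ni p$, in a smooth formal scheme with a Frobenius lift. Let $C_k$ be the de Rham complex of the closed tube $|I|\leq|p|^{1/k}$. Then $A_p=R\varprojlim C_k$ since $\X_p$ is proper, while $A'$ is the de Rham complex of the divided power envelope. For large $k$ the ideal $I^k$ is divisible by $p$ in this envelope, so we have restriction maps $C_k\to A'\to C_1$. The Frobenius lift induces maps $C_k\to C_{pk}$. Hence a power of $\varphi$ gives a map $A'\to C_1\to C_k$ whose two composites with $C_k\to A'$ are that power of $\varphi$. Thus $\varphi$ is nilpotent, and $1-\phi$ is invertible, on the cohomology of the cone of $C_k\to A'$. Passing to the limit over $k$ gives a).

For b) we evaluate $\gamma$ on $\hat\co^+$ of the affinoid perfectoid objects in the pro-\'etale site of the adic space $X_{\bq_p}$, and sheafify. The source becomes $\hat\bq_p(n)$ by the \'etale comparison map \cite{BS}[Thm. 9.4], which is also the map defining restriction to the generic fibre. The sheaves $\dR$ and $(\dR/F^n)[1/p]$ become $\mathbb A_{cris}$ and, for $n\geq0$, $\mathbb B^+_{dR}/F^n$ \cite{Bhatt}, \cite{GL}. For $n\geq0$ the resulting map $\hat\bq_p(n)\to\mathbb A_{cris}[1/p]$ has bounded denominators, so it is determined by its value on a generator of $\bz_p(n)(\co_{\bc_p})$. This value is a nonzero element of $F^nB_{cris}^{\varphi=p^n}=\bq_pt^n$. We normalize $\gamma$ by a constant so that the map is the standard inclusion.

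Let $f$ be the structure map of $X_{\bq_p}$. For every $n$ we obtain a commutative square on the pro-\'etale site of $\bq_p$, with constant top row,
\[\begin{CD}A_p@>(1-\phi,\,\kappa)>>A_p\oplus\ft_p\\ @VVV @VVV\\ Rf_*\mathbb B_{cris}@>(1-\phi,\,\mathrm{pr})>>Rf_*\mathbb B_{cris}\oplus Rf_*\mathbb B_{dR}/F^n.\end{CD}\]
By the primitive comparison theorem \cite{Scholze}, \cite{BMS1}[Thm. 5.7], the cone of the map $Rf_*\hat\bz_p\otimes\mathbb A_{inf}\to Rf_*\mathbb A_{inf}$ is killed over $\bc_p$ by a power of $[\epsilon]-1$. This persists after completed base change to $A_{cris}$, and $[\epsilon]-1$ is invertible in $B_{cris}$ and $B_{dR}$. So on $i$-th cohomology sheaves the bottom row is the surjection in the fundamental exact sequence
\[0\to V^i\to V^i\otimes B_{cris}\to V^i\otimes B_{cris}\oplus V^i\otimes B_{dR}/B^+_{dR}\to0.\]
Its fibre is therefore $Rf_*\hat\bq_p(n)$, and by our normalization the map on fibres is restriction. The induced map on $\ft_p^i$ is the de Rham comparison map \cite{GL}.

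Now apply $\tau^{\leq i}$ to the four corners. By the surjectivity just noted, the fibre of the bottom row becomes $\tau^{\leq i}Rf_*\hat\bq_p(n)$. This gives the filtered map. On graded pieces the top row has trivial Galois action, so it maps to the Galois invariants of the bottom row. These invariants form the complex $R\Gamma_f(\bq_p,V^i)$.
\end{proof}

The complex $R\Gamma(\X_{\bz_p},\bz_p(n))$ is perfect. Indeed, modulo $p$ it is computed by a finite part of the Nygaard filtration, whose graded pieces are built from finitely many exterior powers of the cotangent complex \cite{BL}[Sec. 5.5, 7.4]. Prop. \ref{local} and $\iota$ give an isomorphism $\det U_p\otimes\det\ft_p\cong\bq_p$. We define $c_p\in\bq_p^\times/\bz_p^\times$ by requiring that it induce
\begin{equation}\mydet_{\bz_p}R\Gamma(\X_{\bz_p},\bz_p(n))\otimes\mydet_\bz R\Gamma(\X,L\Omega^{<n}_{\X/\bz})\cong c_p\cdot\bz_p.\label{cp}\end{equation}
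The $p$-part of $C(\X,n)$ is $p^{\ord_pc_p}$.\footnote{This is how we read the symbol $|c_p|_p$ in \cite{FS}. It is the reading which gives the value $C(\Spec(\bz),n)=(n-1)!^{-1}$ recorded in \cite{FM}.} The next lemma shows that this is the factor of \cite{FS}[Sec. 2], where resolution of singularities is assumed.

\begin{lemma}\label{eh} Assume $R(\bF_p,d-1)$ of \cite{Geisser}. Then $A_p^{h\phi}\cong R\Gamma(\X_{p,eh},\bq_p(n))$, so that Prop. \ref{local} gives the triangle of Conjecture $\mathbf D_p(\X,n)$. For this triangle one has $c_p=p^{\chi(\X_p,\co,n)}d_p(\X,n)$ in the notation of \cite{FS}.
\end{lemma}

\begin{proof} For $n<0$ both complexes vanish and $\phi$ has positive slopes, so all factors are units. Let $n\geq0$. By the definition of $d_p$, the last assertion says that
\[\iota\bigl(\mydet_{\bz_p}R\Gamma(Y_{eh},\bz_p(n))\bigr)=p^{\chi(Y,\co,n)}\bz_p\]
for $Y=\X_p$. Rigid cohomology \cite{Tsuzuki} and eh-cohomology satisfy descent for a finite hyperresolution of $Y$. So for both assertions we may take $Y$ smooth and proper, and then use the \'etale topology \cite{Geisser}[Thm. 4.3, 4.7]. In this case
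\[R\Gamma(Y,\bz_p(n))=\fib\bigl(\mathrm{can}-\phi:R\Gamma(Y,\cn^{\geq n}W\Omega)\to R\Gamma(Y,W\Omega)\bigr),\]
and the $k$-th Nygaard graded piece of $W\Omega$ is $\tau^{\leq k}\Omega^\bullet_Y$ \cite{BMS2}[Sec. 8]. The exponent is the Euler characteristic of the cone of $\mathrm{can}$, which is $\sum_{k<n}\sum_{i\leq k}(-1)^i\chi(Y,\Omega^i)=\chi(Y,\co,n)$.
\end{proof}

\section{The intersection pairing}\label{sec:pairing}

Cycles of codimension $r$ supported in a closed subset $Z$ have classes in $H^{2r}_Z(\X,\bq(r))$ \cite{GS87}. If $w$ is a cycle of codimension $m$ in $\X$ which lies in $\X_\ell$, and $x\in CH^n(\X)$, then $x\cup w\in CH_0(\X_\ell)$. We denote its degree over $\bF_\ell$ by $(x\cdot w)_\ell$. We use the same notation for the part over $\ell$ of the product of two cycles which do not meet on $X$. A superscript $0$ on a Chow group denotes the classes which are homologically trivial on $X_{\bar\bq}$.

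\begin{lemma}\label{unit} Every $z\in CH_0(\X_\ell)$ is the boundary of a class $v\in H^{2d-1}(\X[1/\ell],\bq(d))$ whose direct image in $H^1(\bq,\bq(1))=\bq^\times\otimes\bq$ is $\ell^{\deg z}$.
\end{lemma}

\begin{proof} We may take $z$ to be a closed point. By flatness it is the image of a prime $\mathfrak p$ under a finite map $\Spec(\co_L)\to\X$, with $L$ a number field. A power of $\mathfrak p$ has a generator $a\in\co_L[1/\ell]^\times$. A rational multiple of the direct image of $a$ is the required class.
\end{proof}

Let $R\Gamma_c(\X,\br(n))$ be the fibre of the Beilinson regulator. In \cite{FM}[Prop. 2.1] one finds a pairing
\begin{equation}H^j_c(\X,\br(n))\times M^{2d-j}(m)_\br\to H^{2d}_c(\X,\br(d))\xrightarrow{\Tr}\br.\label{realpairing}\end{equation}
The trace extends the trace on $H^{2d-1}_\cd(X_{/\br},\br(d))$, which sends the regulator of a class with direct image $a\in\bq^\times$ to $\log|a|$. For $j=2n$ we get a pairing $h:CH^n(\X)^0_\br\times CH^m(\X)^0_\br\to\br$. For smooth $\X$ the following result is due to Scholbach \cite{ScholbachII}.

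\begin{prop}\label{arakelov} Up to sign, $h$ is the Arakelov intersection pairing of \cite{Beilinson}, \cite{GS90}. In particular $h(x,w)=\pm(x\cdot w)_\ell\log\ell$ if $w$ lies in $\X_\ell$.
\end{prop}

\begin{proof} We may assume $n,m\geq1$, since otherwise one of the two groups is zero. Write $\cm_Z$, $\cd_Z$ and $\hat\cm_Z=\fib(\cm_Z\to\cd_Z)$ for real motivic cohomology of $\X$, real Deligne cohomology of $X$, and the fibre of the regulator, all with supports in $Z$. The regulator is a map of modules over the motivic ring spectrum \cite{HS}, and this is how (\ref{realpairing}) is defined. So a class with supports in $B$ acts on all three complexes compatibly, changing the supports from $Z$ to $Z\cap B$.

By the moving lemma on $X$, represent two given classes by cycles $a,b$ whose supports $A,B$ do not meet on $X$. As $a$ is homologically trivial, its real Deligne class vanishes, so it lifts to a class $\tilde a$ in $H^{2n}$ of $\fib(\cm_A\to\cd_\X)$. This class has an image $\hat a\in H^{2n}_c(\X,\br(n))$ and an image
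\[g\in H^{2n}\bigl(\fib(\cd_A\to\cd_\X)\bigr)=H^{2n-1}_\cd((X\setminus A)_{/\br},\br(n)),\]
whose boundary is the fundamental class of $a$.

The product $\tilde a\cup b$ lies in the cohomology of $G=\fib(\cm_{A\cap B}\to\cd_B)$. Since $\cd_{A\cap B}=0$, the triangle
\[\hat\cm_{A\cap B}\to G\to\fib(\cd_{A\cap B}\to\cd_B)=\cd_B[-1]\]
is split by the projection $G\to\cm_{A\cap B}=\hat\cm_{A\cap B}$. The two components of $\tilde a\cup b$ are $a\cup b$ and $g\cup b$. Hence $\hat a\cup b$ is the sum of their images in $H^{2d}_c(\X,\br(d))$.

For $z$ and $v$ as in Lemma \ref{unit}, the localization sequence shows that $z$ and the regulator of $v$ have the same image in $H^{2d}_c(\X,\br(d))$, up to a fixed sign. So $\Tr(z)=\pm\deg(z)\log\ell$. We find
\[\pm h(a,b)=h_f(a,b)\pm h_\infty(a,b),\qquad h_f=\sum_\ell(a\cdot b)_\ell\log\ell,\quad h_\infty=\Tr(g\cup b),\]
with signs independent of $a$ and $b$. Up to a normalizing constant, $h_\infty$ is Beilinson's definition of the archimedean local index \cite{Beilinson}[Sec. 3].

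Thus $\pm h$ and the Arakelov pairing both have the form $h_f+c\,h_\infty$, and both respect rational equivalence. The two constants $c$ agree because $h_\infty$ alone does not respect it. To see this, choose $W\subseteq X$ integral of dimension $m$. Let $b=b_1-b_2$ be a difference of general linear sections meeting $W$ in disjoint finite sets. Let $F$ be a rational function on $W$ equal to $2$ on $W\cap b_1$ and to $1$ on $W\cap b_2$. Then $h_\infty(\mathrm{div}F,b)=\pm\deg(W)\log2\neq0$.
\end{proof}

We turn to the $p$-adic analogue. In weight $d$ the complexes $U_\ell$ are concentrated in degrees $\leq2d-1$ by Prop. \ref{local}. So the usual trace on $H^{2d+1}_!(\U,\bq_p(d))$ defines a trace $\Tr$ on $H^{2d+1}(\X,\bq_p(d))$. For $x\in CH^n(\X)$ let $\cl_\ell(x)$ be the image of $\rho(x)$ in $H^{2n}(A_\ell)$. Note that the coinvariants $H^{2n}(A_\ell)_\phi$ form a subspace of $H^{2n+1}(A_\ell^{h\phi})$.

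\begin{prop}\label{vertical} a) For a cycle $w$ of codimension $m$ in $\X$ lying in $\X_\ell$ there is a linear form $\tau_w$ on $H^{2n}(A_\ell)_\phi$ with $\tau_w(\cl_\ell(x))=(x\cdot w)_\ell$ for all $x\in CH^n(\X)$.

b) For a cycle $x$ of codimension $n$ in $\X$ lying in $\X_\ell$ there is $y_x\in H^{2n+1}(\X,\bq_p(n))$ with
\[\Tr(y_x\cup\rho(b))=\pm(b\cdot x)_\ell\qquad\text{for all }b\in CH^m(\X).\]
Its image in $H^{2n+1}(A_{\ell'}^{h\phi})$ is zero for $\ell'\neq\ell$ and is the class of $\pm\cl_\ell(x)$ for $\ell'=\ell$. The signs do not depend on $x$ or $b$.
\end{prop}

\begin{proof} a) By de Jong's theorem we may assume $w=g_*[Y]$, where $g:Y\to\X_\ell$ and $Y$ is smooth projective of dimension $n$. Then $(x\cdot w)_\ell=\deg g^*x$. Take $\tau_w=\Tr_Y\circ g^*$, divided for $\ell=p$ by the constant in Prop. \ref{local} a).

b) Let $\theta\in H^1(\bz_\ell,\bz_p)$ take the value $1$ on Frobenius. By excision it acts on cohomology with supports in $\X_\ell$. Let $y_x$ be the image of $\theta\cup\rho(x)\in H^{2n+1}_{\X_\ell}(\X,\bq_p(n))$. It vanishes away from $\ell$. Up to sign $\theta$ is the class of $1$ in $H^1(\bz_p^{h\phi})$, so cup product with $\theta$ on the fibre is the composite
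\[H^{2n}(A_\ell^{h\phi})\to H^{2n}(A_\ell)\to H^{2n+1}(A_\ell^{h\phi})\]
(compare \cite{Milne}[Prop. 6.5]). This gives the image of $y_x$ at $\ell$.

The product $y_x\cup\rho(b)$ is the image of $\theta\cup\rho(z)$, where $z=x\cup b\in CH_0(\X_\ell)$. Choose $v$ as in Lemma \ref{unit}, and take $\ell\in S$. Up to sign, our class is then the image of $\theta\cup\rho(v)\in H^{2d}(X_{\bq_\ell},\bq_p(d))$ under the boundary map of (\ref{glue}). By the projection formula on $X_{\bq_\ell}$ its trace is $\pm\mathrm{inv}_\ell(\theta\cup\ell^{\deg z})=\pm\deg z$.
\end{proof}

\section{The two conjectures}\label{sec:conj}

\subsection{The conjecture for $\X$} Assumption $\mathbf B(\X,n)$ of \cite{FM} says that (\ref{realpairing}) is a perfect pairing of finite dimensional spaces. It is symmetric in $n$ and $m$. By the Five Lemma it amounts to the following: the spaces $M^\bullet(n)$ and $M^\bullet(m)$ are finite dimensional, $h$ is perfect, and
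\begin{equation}\cdots\to M^{2d-j}(m)^*_\br\to M^j(n)_\br\to H^j_\cd(X_{/\br},\br(n))\to M^{2d-1-j}(m)_\br^*\to\cdots\label{long}\end{equation}
is exact. The last two maps are the regulator and its dual. The first is induced by $h^{-1}$ for $j=2n$ and is zero otherwise. With determinants of graded spaces taken in the alternating sense, the rational fundamental line is
\[\Delta=\det M^\bullet(n)\otimes\det M^\bullet(m)\otimes\mydet^{-1}H^\bullet(X(\bc),\bq(n))^+\otimes\det\ft.\]
The sequence (\ref{long}) and the triangle defining Deligne cohomology give $\lambda_\infty:\br\cong\Delta_\br$. The predicted order is
\begin{equation}\ord_{s=n}\zeta(\X,s)=\sum_j(-1)^{j+1}\dim M^j(m).\label{order}\end{equation}

Put $H^j=H^j(\X,\bq_p(n))$. Assumption $\mathbf L_p(\X,n)$ says that the regulator and its transpose under $\Tr$,
\[\rho:M^j(n)_{\bq_p}\to H^j\quad(j\leq2n),\qquad\rho^*:H^j\to M^{2d+1-j}(m)^*_{\bq_p}\quad(j>2n),\]
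are bijective. This is what the finite generation and duality assumptions $\mathbf L$ and $\mathbf{AV}$ of \cite{FM} give for $\bq_p$-coefficients. Let $R\Gamma_c(\X,\bz_p(n))$ be the fibre of $R\Gamma(\X,\bz_p(n))\to R\Gamma(X_\br,\bz_p(n))$, and define $R\Gamma_c(\U,\bz_p(n))$ similarly from $R\Gamma_!$. In \cite{FM} the former is the $p$-adic completion of the Weil-\'etale complex $R\Gamma_{W,c}(\X,\bz(n))$. The \emph{$p$-part of (\ref{fm})} asserts that $\lambda_\infty(\zeta^*(\X,n)^{-1})$ lies in $\Delta$ and that, via $\rho$ and $\rho^*$,
\begin{equation}\lambda_\infty(\zeta^*(\X,n)^{-1})\cdot c_p\bz_p=\mydet_{\bz_p}R\Gamma_c(\X,\bz_p(n))\otimes\mydet_\bz R\Gamma(\X,L\Omega^{<n}_{\X/\bz}).\label{fmp}\end{equation}

\subsection{The conjecture for $X$} We follow \cite{FPR}, \cite{BF}[Sec. 3] and \cite{Flach}. Let $N^j(r)$ be the image of $M^j(r)$ in $H^j(X,\bq(r))$. Assumption $\mathbf T(\X,n)$ consists of the following statements, for $r\in\{n,m\}$ and all $p$.
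\begin{itemize}
\item[(T1)] The Beilinson-Bloch height pairing is defined. That is, every class in $CH^r(X)^0$ lifts to the subspace $\ch^r\subseteq CH^r(\X)^0$ of classes having intersection number zero with all vertical cycles. The height pairing is the Arakelov pairing of such lifts.
\item[(T2)] The spaces $N^\bullet(r)$ are finite dimensional, the height pairing is perfect, and (\ref{long}) is exact with $N$ in place of $M$.
\item[(T3)] The \'etale regulators give isomorphisms from $(CH^r(X)/CH^r(X)^0)_{\bq_p}$ to $H^0(\bq,H^{2r}(X_{\bar\bq},\bq_p(r)))$, and from $N^j(r)_{\bq_p}$ to $H^1_f(\bq,H^{j-1}(X_{\bar\bq},\bq_p(r)))$ for all $j$. For $j=2r$ one replaces $N^j(r)$ here by $CH^r(X)^0$.
\item[(T4)] The Euler factors defined by the $D^i_\ell$ have rational coefficients independent of $p$, and $L(h(X),s)$ continues meromorphically to $s=n$.
\end{itemize}
The fundamental line $\Xi$ of $h(X)(n)=\bigoplus_ih^i(X)(n)[-i]$, its trivialization $\vartheta_\infty$, and the predicted order of $L(h(X),s)$ are obtained from $\Delta$, $\lambda_\infty$ and (\ref{order}) by writing $N$ for $M$.

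We abbreviate $H^a_f(V^i)=H^a_f(\bq,V^i)$ and $R\Gamma_!(V^i)=R\Gamma_!(\bz[1/S],V^i)$. There are triangles
\[R\Gamma_!(V^i)\to R\Gamma_f(\bq,V^i)\to\bigoplus_{\ell\in S}R\Gamma_f(\bq_\ell,V^i),\]
and Poitou-Tate duality gives
\begin{equation}H^a_f(V^i)\cong H^{3-a}_f\bigl(H^{2d-2-i}(X_{\bar\bq},\bq_p(m))\bigr)^*\qquad(a=2,3).\label{pt}\end{equation}
Together with (T3) and the trivializations $\iota$ for the $D^i_\ell$, they define an isomorphism $\vartheta_p:\Xi_{\bq_p}\cong\det R\Gamma_c(\U,\bq_p(n))$. The \emph{$p$-part of the Tamagawa number conjecture for $h(X)(n)$} asserts that $\vartheta_\infty(L^*(h(X),n)^{-1})$ lies in $\Xi$ and that
\begin{equation}\vartheta_p\vartheta_\infty(L^*(h(X),n)^{-1})\cdot\bz_p=\mydet_{\bz_p}R\Gamma_c(\U,\bz_p(n)).\label{tnc}\end{equation}
This is the alternating product of the conjectures for the motives $h^i(X)(n)$.

\section{Isolating the $H^i$-parts}\label{sec:hi}

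In this section we assume $\mathbf T(\X,n)$, (F1) and (F2). Cycles in different fibres are orthogonal, so by (F2) the kernel $\V^r$ of $CH^r(\X)\to CH^r(X)$ is the direct sum of the $\V^r_\ell$ for $r\in\{n,m\}$. We enlarge $S$ so that $r_\ell=0$ for $\ell\notin S$.

Give $R\Gamma(\U,\bq_p(n))$ its Leray filtration. By (\ref{glue}) and Prop. \ref{local} we obtain a filtration on $R\Gamma(\X,\bq_p(n))$. Its graded pieces $K^i[-i]$ fit into maps of exact triangles
\begin{equation}\begin{CD}R\Gamma_!(V^i)@>>>K^i@>>>\bigoplus_{\ell\in S}U^i_\ell\\ @| @VVV @VVV\\ R\Gamma_!(V^i)@>>>R\Gamma_f(\bq,V^i)@>>>\bigoplus_{\ell\in S}R\Gamma_f(\bq_\ell,V^i).\end{CD}\label{key}\end{equation}
Put $\spe^i=\bigoplus_{\ell\in S}\spe^i_\ell$. The two vertical arrows have the common fibre $P^i=\fib(\spe^i)^{h\phi}$. This complex has Euler characteristic zero, and its cohomology is given by $H^0(P^i)=(\ker\spe^i)^\phi$, by $H^2(P^i)=(\cok\spe^i)_\phi$, and by
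\begin{equation}0\to(\ker\spe^i)_\phi\to H^1(P^i)\to(\cok\spe^i)^\phi\to0.\label{h1p}\end{equation}
So the vanishing of $H^1(P^i)$ alone implies that $(\spe^i)^u$ is bijective and that $P^i$ is acyclic. The idea is that $H^1(P^i)$ survives in the spectral sequence
\[E_2^{a,i}=H^a(K^i)\Rightarrow H^{a+i},\qquad0\leq a\leq3,\]
where $\mathbf L_p(\X,n)$ leaves no room for it unless $i=2n$. For $n\geq d$ a spectral sequence of this kind is used in \cite{Sato}. We write $F^aH^j$ for the filtration on the abutment.

\begin{lemma}\label{ss} a) Let $j\leq2n$ and $x\in M^j(n)_{\bq_p}$. If $\rho(x)$ lies in $F^1H^j$ and maps to zero in $H^1_f(V^{j-1})$, then $x=0$. In particular $\rho$ is injective.

b) Let $j>2n$. Then $\rho^*$ maps $F^2H^j$ onto $N^{2d+1-j}(m)^*_{\bq_p}$. For $a=2,3$ the map it induces on $E_2^{a,j-a}$ is $E_2^{a,j-a}\to H^a_f(V^{j-a})$ followed by (\ref{pt}) and {\rm(T3)}. Moreover $\rho^*$ is surjective.

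c) One has $E_2^{1,i}=F^1H^{i+1}/F^2H^{i+1}$ and $H^1(P^i)=\ker\bigl(E_2^{1,i}\to H^1_f(V^i)\bigr)$.
\end{lemma}

\begin{proof} a) By (T3) the class $x$ vanishes on $X$. For $j<2n$ we conclude by (F1). For $j=2n$ we have $x\in\V^n_{\bq_p}$, and $\cl_\ell(x)=0$ for $\ell\in S$ because $\rho(x)\in F^1$. Prop. \ref{vertical} a) and (F2) give $x=0$.

b) The $U^i_\ell$ are concentrated in degrees $0$ and $1$. So $H^a_!(V^i)\to E_2^{a,i}$ is surjective for $a=2$ and bijective for $a=3$. No differentials leave these two columns, either for $\X$ or for $R\Gamma_!(\U,\bq_p(n))$. Hence $F^2H^j$ is the image of $F^2H^j_!(\U,\bq_p(n))$.

On this image $\rho^*$ is computed by the cup product on $\U$, which respects the Leray filtrations and induces Poitou-Tate duality on graded pieces. It annihilates $\V^m$, whose cycles do not meet $\U$. By (T3) and (F1) this proves the first two assertions, and surjectivity for $j>2n+1$. For $j=2n+1$ the classes $y_x$ of Prop. \ref{vertical} b) map onto the remaining quotient $(\V^m_{\bq_p})^*$, by (F2).

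c) By (\ref{pt}) and weights, $E_2^{3,i}=H^3_f(V^i)$ vanishes unless $i=2n-2$. For that $i$ it injects into $H^{2n+1}$ by b). So all differentials into the column $a=3$ vanish, which gives the first formula. The map $E_2^{0,i}\to H^0_f(V^i)$ is onto: its target is zero for $i\neq2n$, and for $i=2n$ it is spanned by cycles, which extend to $\X$. The second formula now follows from the long exact sequence of $P^i\to K^i\to R\Gamma_f(\bq,V^i)$.
\end{proof}

\begin{prop}\label{structure} The conditions $\mathbf L_p(\X,n)$ and {\rm(F3)$_p$} are equivalent. They imply the following.

a) The spectral sequence degenerates, $P^i$ is acyclic for $i\neq2n$, and the sequences
\[0\to H^a(P^i)\to E_2^{a,i}\to H^a_f(V^i)\to0\]
are exact. On the subquotients $H^a_f(V^i)$ of $H^\bullet$ the maps $\rho$ and $\rho^*$ induce the isomorphisms given by {\rm(T3)} and (\ref{pt}).

b) Frobenius acts trivially on $E=(\ker\spe^{2n})^u$. The maps $\rho$ and $\rho^*$ induce isomorphisms
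\[\V^n_{\bq_p}\cong H^0(P^{2n})=E=H^1(P^{2n})\cong(\V^m_{\bq_p})^*,\]
whose composite is, up to a sign for each $\ell$, the sum of the pairings in {\rm(F2)}.
\end{prop}

\begin{proof} Assume (F3)$_p$. By (\ref{key}), (T3) and (\ref{pt}),
\[\dim H^\bullet\leq\dim N^\bullet(n)+\dim N^\bullet(m)+2\sum_\ell r_\ell=\dim M^\bullet(n)+\dim M^\bullet(m).\]
As $\rho$ is injective and $\rho^*$ is surjective, both are bijective.

Now assume $\mathbf L_p(\X,n)$. If $i<2n$ then $F^1H^{i+1}\to H^1_f(V^i)$ is injective by Lemma \ref{ss} a). If $i>2n$ then $F^2H^{i+1}=H^{i+1}$ by Lemma \ref{ss} b) and (F1). In both cases Lemma \ref{ss} c) gives $H^1(P^i)=0$. By (\ref{h1p}), for $i\neq2n$ the map $(\spe^i)^u$ is bijective and $E_2^{a,i}=H^a_f(V^i)$.

In particular $E_2^{0,i}=0$ for $i\neq2n$. The only differential not yet known to vanish is $E_2^{0,2n}\to E_2^{2,2n-1}$. Its target is $H^2_f(V^{2n-1})$, which injects into $F^2H^{2n+1}/F^3H^{2n+1}$ by Lemma \ref{ss} b). So the spectral sequence degenerates.

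It remains to determine $P^{2n}$. The space $F^1H^{2n}$ maps isomorphically onto $H^1_f(V^{2n-1})=CH^n(X)^0_{\bq_p}$, so it is a complement to $\V^n_{\bq_p}$ in $CH^n(\X)^0_{\bq_p}$. Therefore
\[H^0(P^{2n})=\ker\bigl(H^{2n}/F^1\to H^0_f(V^{2n})\bigr)=CH^n(\X)^0_{\bq_p}/F^1\cong\V^n_{\bq_p}.\]
We have $E_2^{0,2n+1}=0$, and $H^1_f(V^{2n})=0$ by (T3). So Lemma \ref{ss} b) and c) give
\[H^1(P^{2n})=H^{2n+1}/F^2\cong CH^m(\X)^*_{\bq_p}/CH^m(X)^*_{\bq_p}=(\V^m_{\bq_p})^*.\]
These two spaces have the same dimension by (F2). Since $P^{2n}$ has Euler characteristic zero, $H^2(P^{2n})=0$. Thus $(\spe^{2n})^u$ is onto, $H^0(P^{2n})=E^\phi$ and $H^1(P^{2n})=E_\phi$. This completes the proof of a).

By Prop. \ref{vertical} a) and (F2) the composite
\[\V^n_{\bq_p}=E^\phi\xrightarrow{\ \beta\ }E_\phi\xrightarrow{\ \beta'\ }\bigoplus_{\ell\in S}H^{2n}(A_\ell)_\phi\]
of the natural maps is injective. Hence $\beta$ is bijective and $\beta'$ is injective. As $\phi$ is unipotent on $E$, bijectivity of $\beta$ means that $\phi=1$ on $E$. The isomorphism $\V^n_{\bq_p}\cong E$ respects the decompositions over $\ell$, which gives (F3)$_p$ for $\ell\in S$. For $\ell\notin S$ it holds by smooth base change.

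Finally let $x$ be a vertical cycle of codimension $n$. By Prop. \ref{vertical} b), the class of $y_x$ in $H^{2n+1}/F^2=E_\phi$ has the same image under $\beta'$ as $\pm\beta(x)$. So it equals $\pm\beta(x)$. The same proposition shows that $\rho^*(y_x)$ is intersection with $\pm x$. This proves b).
\end{proof}

\section{Comparison to the Tamagawa number conjecture}\label{sec:comparison}

We assume $\mathbf T(\X,n)$. Under (F1) and (F2) we have
\[\Delta=\Xi\otimes\det\V^n\otimes\det\V^m.\]
Let $\delta\in\det\V^n\otimes\det\V^m$ be the element given by bases of the $\V^n_\ell$ and $\V^m_\ell$ which are dual under (F2).

\begin{lemma}\label{real} $\mathbf B(\X,n)$ is equivalent to the conjunction of {\rm(F1)} and {\rm(F2)}. If it holds then
\[\lambda_\infty(1)=\prod_\ell(\log\ell)^{-r_\ell}\cdot\vartheta_\infty(1)\otimes\delta.\]
\end{lemma}

\begin{proof} Assume $\mathbf B(\X,n)$. For $j<2n$ we have $M^{2d-j}(m)=0$, so the regulator is injective on $M^j(n)$ by (\ref{long}). It factors through $X$, and the same applies to $m$. This gives (F1).

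By (T1) we have $CH^n(\X)^0=\ch^n+\sum_\ell\V^n_\ell$. If $w\in\V^m_\ell$ is orthogonal to $\V^n_\ell$, then Prop. \ref{arakelov} shows that $h(x,w)=0$ for all $x\in CH^n(\X)^0$. Hence $w=0$. By symmetry the pairings in (F2) are perfect. The sum of the $\V^n_\ell$ is then direct, and it is finite dimensional. This gives (F2).

Conversely assume (F1) and (F2). Then $CH^r(\X)^0=\ch^r\oplus\V^r$ and $\ch^r\cong CH^r(X)^0$. By Prop. \ref{arakelov}, $\pm h$ is the orthogonal sum of the height pairing and of $\log\ell$ times the pairings in (F2). So it is perfect. Once the isomorphism $h^{-1}$ is split off, the rest of (\ref{long}) is the same for $M$ as for $N$. Thus (T2) gives $\mathbf B(\X,n)$, and the determinant of $h$ on the vertical cycles gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Part a) is Lemma \ref{real} together with Prop. \ref{structure}. For b), write $\mydet^*$ for the product of the nonzero eigenvalues and put
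\[e=\prod_{\ell\in S}\prod_i\left(\frac{\mydet^*(1-\phi\mid H^i(A_\ell))}{\mydet^*(1-\phi\mid D^i_\ell)}\right)^{(-1)^i}.\]
The trace formula in \'etale and rigid cohomology \cite{ELS} gives
\[\frac{\zeta(\X,s)}{L(h(X),s)}=\prod_{\ell\in S}\prod_i\left(\frac{\det(1-\ell^{n-s}\phi\mid H^i(A_\ell))}{\det(1-\ell^{n-s}\phi\mid D^i_\ell)}\right)^{(-1)^{i+1}}.\]
By (T4) the factor at $\ell$ lies in $\bq(\ell^{-s})$, so $e\in\bq^\times$. By (F3)$_p$ the eigenvalue $1$ contributes $(1-\ell^{n-s})^{-r_\ell}$ to this factor. Hence
\begin{align*}\ord_{s=n}\zeta(\X,s)&=\ord_{s=n}L(h(X),s)-\dim\V^m,\\ \zeta^*(\X,n)&=L^*(h(X),n)\cdot e^{-1}\prod_\ell(\log\ell)^{-r_\ell}.\end{align*}
The first identity is the equivalence of the two conjectures on the order. The second, combined with Lemma \ref{real}, gives
\begin{equation}\lambda_\infty(\zeta^*(\X,n)^{-1})=e\cdot\vartheta_\infty(L^*(h(X),n)^{-1})\otimes\delta.\label{atinfty}\end{equation}
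So the two rationality assertions are equivalent. Assume they hold.

The maps $\rho$ and $\rho^*$, the triangle
\[R\Gamma_c(\U,\bz_p(n))\to R\Gamma_c(\X,\bz_p(n))\to\bigoplus_{\ell\in S}R\Gamma(\X_{\bz_\ell},\bz_p(n)),\]
Prop. \ref{local} a), and the trivializations $\iota$ for the $A_\ell$ define an isomorphism
\[\lambda_p:\Delta_{\bq_p}\cong\det R\Gamma_c(\U,\bq_p(n)).\]
For $\ell\neq p$ the trivialization $\iota$ is defined over $\bz_p$, and for $\ell=p$ we have (\ref{cp}). Hence (\ref{fmp}) is equivalent to
\begin{equation}\lambda_p\lambda_\infty(\zeta^*(\X,n)^{-1})\cdot\bz_p=\mydet_{\bz_p}R\Gamma_c(\U,\bz_p(n)).\label{fmu}\end{equation}

All the maps defining $\lambda_p$ can be computed on graded pieces, that is, from the top row of (\ref{key}). The map $\vartheta_p$ is defined in the same way from the bottom row. By Prop. \ref{structure}, the isomorphism
\[\Xi_{\bq_p}\otimes\det\V^n\otimes\det\V^m=\Delta_{\bq_p}\cong\Xi_{\bq_p}\otimes\bigotimes_i\mydet^{(-1)^i}P^i\]
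induced by $\rho$, $\rho^*$ and (\ref{key}) is the identity on the factor $\Xi_{\bq_p}$. Under it, $\lambda_p$ is the product of $\vartheta_p$ and the trivializations $\iota$ of the $\det P^i$.

To evaluate $\iota$ on $\delta$, split each $\fib(\spe^i)$ into its part with eigenvalue $1$ and the rest. The first part contributes only the complex $[E\xrightarrow{0}E]$, on which $\iota$ sends $\delta$ to $\pm1$ by Prop. \ref{structure} b). For an acyclic complex $[W\xrightarrow{1-\phi}W]$ the map $\iota$ sends the canonical generator to $\det(1-\phi)^{-1}$, so the rest contributes $e^{-1}$. Thus
\[\lambda_p(\xi\otimes\delta)=\pm e^{-1}\vartheta_p(\xi)\qquad(\xi\in\Xi).\]
Together with (\ref{atinfty}) this gives
\[\lambda_p\lambda_\infty(\zeta^*(\X,n)^{-1})=\pm\vartheta_p\vartheta_\infty(L^*(h(X),n)^{-1}).\]
Hence (\ref{fmu}) is equivalent to (\ref{tnc}).
\end{proof}

\section{Arithmetic surfaces and threefolds}\label{sec:low}

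\begin{lemma}\label{bloch} If $d=2$, the complex $\bz(r)/p^\nu$ of \cite{FM} on $\X_{et}$ is isomorphic to the syntomic complex for every $r\in\bz$.
\end{lemma}

\begin{proof} For $r\leq0$ the definitions agree, and for $r=1$ both complexes are $\mathbb G_m/p^\nu[-1]$. Let $r\geq2$ and $j:\X[1/p]\to\X$. By \cite{BM} the syntomic complex is obtained from $\tau^{\leq r}Rj_*\mu_{p^\nu}^{\otimes r}$ by replacing the top cohomology sheaf with the subsheaf generated by symbols of units.

The complex $Rj_*\mu_{p^\nu}^{\otimes r}$ is concentrated in degrees $\leq2$. For $r\geq3$ it is therefore the syntomic complex. It is also $\bz(r)/p^\nu$, by localization and the norm residue theorem, since the contribution of $\X_p$ vanishes modulo $p$ by the theorem of Geisser and Levine.

For $r=2$, the proof of \cite{FS}[Prop. 3.2] shows that $\bz(2)$ is concentrated in degrees $\leq2$, and that $\bz(2)/p^\nu\to Rj_*\mu_{p^\nu}^{\otimes2}$ is bijective in degrees $\leq1$ and injective in degree $2$. The stalk of $\ch^2(\bz(2))$ at a strictly local ring $R$ is the kernel of the tame symbols on $K_2(\mathrm{Frac}\,R)$. In the Brown-Gersten-Quillen spectral sequence, the only obstruction to lifting such a class to $K_2(R)$ arises for $\dim R=2$. It lies in the cokernel of the tame symbols with values in the residue field of $R$. This cokernel is zero because there is a regular curve through the closed point. Hence the stalk is generated by symbols of units.
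\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}] Let $n=1$. The equivalence with the conjecture of Birch and Swinnerton-Dyer is the theorem of \cite{FS}, whose proviso is Prop. \ref{arakelov}. That conjecture is the Tamagawa number conjecture for $h^1(X)(1)$, and for $h^0(X)(1)$ and $h^2(X)(1)$ one has the class number formula.

Let $n\neq1$. By Lemmas \ref{eh} and \ref{bloch} our coefficients and correction factor are those of \cite{FM}. Conjecture $\mathbf{AV}$ is known in these weights, so $\mathbf L_p$ holds in weights $n$ and $m$ for the regulator and pairing of \cite{FM}. We have $\V^n=\V^m=0$, since $CH^2(\X)=0$. In the absence of vertical cycles, section \ref{sec:hi} only uses that the regulator and pairing extend the usual ones on $\U$. So Theorem \ref{main} applies to them, and it remains to check $\mathbf T(\X,n)$.

Condition (T1) is empty, (T2) is $\mathbf B(\X,n)$, and the assertion on Euler factors in (T4) is known for curves. Condition (T3) is symmetric in $n$ and $m$, so we may assume $n\geq2$. Then $1$ is not an eigenvalue of $\phi$ on $H^i(A_\ell)$ or $D^i_\ell$. The spectral sequence of section \ref{sec:hi}, whose construction needs no assumptions, therefore has $E_2^{a,i}=H^a_f(V^i)$. This vanishes for $a=0$, and for $a=3$ unless $n=i=2$, so the sequence degenerates. For $0\leq i\leq2$, the global Euler characteristic formula and $\mathbf B(\X,n)$ give
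\begin{align*}\dim H^1_f(V^i)-\dim H^2_f(V^i)&=\dim H^{i+1}_\cd(X_{/\br},\br(n))-\dim H^3_f(V^i)\\&=\dim M^{i+1}(n).\end{align*}
On the other hand $\mathbf L_p(\X,n)$ gives
\[\dim M^{i+1}(n)=\dim H^1_f(V^i)+\dim H^2_f(V^{i-1}).\]
Hence all $H^2_f(V^i)$ vanish, and $\rho$ identifies $M^{i+1}(n)_{\bq_p}$ with $H^1_f(V^i)$. This is (T3) in weight $n$. By (\ref{pt}) it also gives (T3) in weight $m\leq0$.
\end{proof}

For Theorem \ref{threefolds} we work in the category of Beilinson motives over $\bz$ \cite{CD}. For $f:\Y\to\Spec(\bz)$ proper put $[\Y]=f_*\bq$, and write $\langle a\rangle$ for $(a)[2a]$. If $\Y_2$ is regular of pure dimension $d_2$, then proper base change and absolute purity give
\begin{equation}\Hom([\Y_1],[\Y_2]\langle a\rangle)=CH_{d_2-a}(\Y_1\times\Y_2).\label{corr}\end{equation}
Suppose the Chow motive of $X$ is $\bigoplus_aN_a\langle-a\rangle$, where the $N_a$ are Artin motives, viewed as rational representations of a finite Galois group $G=\mathrm{Gal}(L/\bq)$. Put
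\[\cn=\bigoplus_a\bigl([\Spec(\co_L)]\otimes N_a\bigr)^G\langle-a\rangle.\]
Splitting off $\cn$ is an instance of the motivic intermediate extension of Wildeshaus \cite{Wildeshaus}. We also need a bound on the complement.

\begin{lemma}\label{split} One has $[\X]=\cn\oplus\bigoplus_\ell\mathcal E_\ell$, where $\mathcal E_\ell$ is supported at $\ell$ and is zero for almost all $\ell$. Let $g:Y\to\X_\ell$ be surjective, with $Y$ smooth projective of pure dimension $d-1$. Then there are a smooth projective $T/\bF_\ell$ of dimension $d-2$ and a correspondence such that the composite
\[\mathcal E_\ell\to[\X]\xrightarrow{g^*}[Y]\to[T]\langle-1\rangle\]
is a split monomorphism.
\end{lemma}

\begin{proof} By (\ref{corr}), taking closures of cycles extends the isomorphism over $\bq$ and its inverse to maps $\cn\to[\X]\to\cn$. By (\ref{corr}) and the finiteness of class groups, an endomorphism of $\cn$ is determined by its generic fibre. So the composite is the identity. The complement of $\cn$ is constructible with trivial generic fibre, hence supported at finitely many primes.

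The projector $\pi$ onto $\mathcal E_\ell$ lies in $CH_d(\X\times\X)$ and vanishes over $\bz[1/\ell]$. So it is the direct image of a class $\Gamma\in CH_d(Y\times Y)$, that is, $\pi=g_*\Gamma g^*$. Then
\[\pi=\pi^2=g_*\Gamma\,(g^*g_*)\,\Gamma g^*.\]
The map $g^*g_*:[Y]\langle-1\rangle\to[Y]$ is a cycle of dimension $d-2$ on $Y\times Y$. It factors through $[T]\langle-1\rangle$, where $T$ is an alteration of its support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threefolds}] For $d\leq3$ the variety $T$ of Lemma \ref{split} has dimension at most $1$. So it has the following three properties.
\begin{itemize}
\item[(i)] $H^j(T,\bq(r))=0$ for $j\neq2r$, by theorems of Quillen and Harder.
\item[(ii)] Rational and numerical equivalence agree on $T$.
\item[(iii)] The cycle class map identifies $CH^r(T)_{\bq_p}$ with the generalized eigenspace for $1$ in the total \'etale or rigid cohomology of $T$ twisted by $r$.
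\end{itemize}
The motivic cohomology of $\cn$ injects into that of its generic fibre. With (i) this gives (F1), and it identifies $\V^r_\ell$ with $\Hom(\bq,\mathcal E_\ell\langle r\rangle)$.

Let $0\neq x\in\V^r_\ell$. A correspondence takes $g^*x$ to a nonzero class on $T$. By (ii), $g^*x$ is not numerically trivial on $Y$. So $x$ has nonzero intersection number with some cycle in $\X_\ell$. Applying this for $r=n$ and $r=m$ gives (F2).

By proper base change, and proper descent for rigid cohomology \cite{Tsuzuki}, $A_\ell$ is the realization of the fibre of $[\X](n)$ at $\ell$. The fibre of $\cn$ is given by the inertia invariants $N_a^{I_\ell}$. Let $G_\ell$ be a decomposition group. By (iii), $H^i(A_\ell)^u$ vanishes for $i\neq2n$ and has dimension $\dim N_n^{G_\ell}+r_\ell$ for $i=2n$. Likewise $(D^i_\ell)^u$ vanishes for $i\neq2n$, and
\[(D^{2n}_\ell)^u=H^0(\bq_\ell,V^{2n})=N_n^{G_\ell}\otimes\bq_p.\]
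This space is spanned by cycles on $X_{\bq_\ell}$. Their closures in $\X_{\bz_\ell}$ have classes in $H^{2n}(U_\ell)$, so $(\spe^{2n}_\ell)^u$ is onto by Prop. \ref{local} b). This proves (F3)$_p$.

Finally, $\mathbf T(\X,n)$ holds. Indeed $CH^r(X)^0=0$, and the $N^j(r)$ are the motivic cohomology groups of $\cn$, so (T2) and (T3) follow from the theorems of Dirichlet, Borel and Soul\'e. For $L/\bq$ abelian, the vanishing order and Tamagawa number conjectures are known for all Tate twists of the $N_a$ and all $p$ \cite{BG}, \cite{HK}, \cite{BF06}, \cite{Flach2}. Theorem \ref{main} now gives the result.
\end{proof}

\begin{remark} The hypothesis $d\leq3$ was only used for (i), (ii) and (iii). So Theorem \ref{threefolds} holds in any dimension $d$ for which these conjectures of Parshin, Beilinson and Tate are true for smooth projective varieties of dimension $d-2$ over finite fields.
\end{remark}

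\end{document}
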